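# A SHORT PROOF OF THE ORACLE INEQUALITY FOR SPATIAL STAGEWISE AGGREGATION

Claude

*Autonomous unpublished manuscript*

This note gives a short, self-contained proof of the "oracle" inequality of Belomestny and Spokoiny for stagewise aggregation of local likelihood estimates. The assumptions and constants of the inequality are retained, and every loss power and admissible aggregation kernel is covered. The procedure is analyzed in the Euclidean distance between mean parameters, in which the length of each step can be read off from its definition. The logarithmic bound for the critical values comes from one deterministic observation: if the "weak" estimates stay in a suitable nested family of intervals, so do the aggregated ones. A union bound then controls the whole tail of the loss and gives explicit critical values.

**1. Introduction.** Spatial stagewise aggregation (SSA) was introduced by Belomestny and Spokoiny [2] as an alternative to pointwise model selection in the manner of Lepski [4]. Their main result, Theorem 5.4, bounds the divergence between the aggregated estimate and any "weak" estimate with small modeling bias. It applies whenever the critical values satisfy a "propagation" condition. Their Theorem 5.1 shows that critical values of logarithmic size satisfy this condition, and their Corollary 5.5 gives the resulting bound for the estimation risk. Together these statements form the "oracle" property, and all three are proved here.

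The argument in [2] takes three results from Polzehl and Spokoiny [5]: an identity for the fitted likelihood, an exponential bound, and a chain inequality for the square root of the Kullback–Leibler divergence. It also invokes convexity of the divergence in each argument. Its longest part concerns the critical values. There the sample space is split according to the first "false alarm," the probability of each piece is estimated, the loss on that piece is controlled by moments of doubled order, and a double sum is evaluated.

Elagin [3] treats SSA for time series by the same convexity and chain argument. Puchkin and Spokoiny [6] study nearest neighbor classification with the uniform aggregation kernel and equal critical values. For selection procedures, related calibration results are due to Spokoiny and Vial [8] and to Reiß, Rozenholc and Cuenod [7]; their critical values contain an additional term, logarithmic in the number of estimates.

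The present proof makes two changes. First, the divergence is replaced at the outset by a multiple of the Euclidean distance and is restored only at the end. This removes the chain inequality, both convexity arguments and the separate "stability" theorem. Second, the analysis of false alarms is replaced by the deterministic Lemma A.1. No splitting of the sample space, higher moment or double sum remains.

Several ingredients are not new. The quadratic behavior of the divergence is standard and underlies the chain inequality of [5]; see also Becker and Mathé [1]. Lemma 2.2 is a weak form of the exponential bound in [5], proved by Chernoff's method. The change of measure and the geometric series, which produce the two terms of the oracle bound, are from [2]. So is the remark that close weak estimates are accepted, which Lemma A.1 extends to a statement about every level of the loss. I have not seen this extension elsewhere. No result of the cited papers is used without proof.

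Section 2 describes the model and proves the elementary bounds. Section 3 recalls the procedure. Section 4 contains the results and the proof of the oracle inequality. The critical values are treated in the Appendix.

**2. Local constant estimation in an exponential family.** The design $X_1,\dots,X_n$ is fixed, or conditioned upon. The observations $Y_i\sim P_{f(X_i)}$ are independent, $f$ takes values in $\Theta\subseteq\mathbb R$, and $P_\theta$ has density
$$p(y,\theta)=p(y)e^{yC(\theta)-B(\theta)}$$
with $C$ nondecreasing. We write $\mathbf E_{f(\cdot)}$ for expectation in this model and $\mathbf E_\theta$ when $f\equiv\theta$. Let $I(\theta)$ be the Fisher information and $\mathscr K(\theta,\theta')=\mathbf E_\theta\log\{p(Y,\theta)/p(Y,\theta')\}$. The assumptions are those of [2], except that $\Theta$ need not be bounded.

(A1) $\mathbf E_\theta Y=\theta$ for all $\theta\in\Theta$, and $B$, $C$ are continuously differentiable.

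(A2) $\Theta$ is a nondegenerate closed interval, and for some $\varkappa\ge1$ one has $I(\theta)\le\varkappa^2I(\theta')$ for all $\theta,\theta'\in\Theta$.

2.1. *Divergence and distance.* With $I_0=\inf_\Theta I$, put
$$\rho(\theta,\theta')=(I_0/2)^{1/2}\,|\theta-\theta'|.$$

LEMMA 2.1. *Under* (A1) *and* (A2), *we have $\rho^2\le\mathscr K\le\varkappa^2\rho^2$ on $\Theta\times\Theta$.*

PROOF. Since $C(\theta)$ determines $P_\theta$, the function $C$ is strictly increasing. It therefore maps the interior of $\Theta$ to an open set of canonical parameters, where one may differentiate under the integral sign. Differentiating $\mathbf E_\theta1=1$ and $\mathbf E_\theta Y=\theta$ gives $B'=\theta C'$ and $C'\operatorname{Var}_\theta Y=1$. Hence $I=(C')^2\operatorname{Var}_\theta Y=C'>0$ and
$$\mathscr K(\theta,\theta')=\theta\{C(\theta)-C(\theta')\}-\{B(\theta)-B(\theta')\}=\int_{\theta'}^{\theta}(\theta-t)I(t)\,dt.$$
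Now use $I_0\le I\le\varkappa^2I_0$. □

2.2. *The local likelihood estimate.* For weights $W=(w_i)$ in $[0,1]$, let $N=\sum_iw_i>0$ and $S=\sum_iw_iY_i$. The estimate $\widetilde\theta$ maximizes $L(\theta)=\sum_iw_i\log p(Y_i,\theta)$ over $\Theta$, as in [2], equation (2.1). Since $L'(\theta)=(S-N\theta)I(\theta)$, it is the point of $\Theta$ nearest to $S/N$. The formula $\widetilde\theta=S/N$ in [2] presumes that $S/N\in\Theta$. As in [1], we keep the projection and do not need this presumption.

LEMMA 2.2. *Under* (A1) *and* (A2), *for $\theta\in\Theta$ and $v>0$,*
$$\mathbf P_\theta\{\rho(\widetilde\theta,\theta)\ge v\}\le2e^{-Nv^2}.$$

PROOF. At most two points $\eta\in\Theta$ satisfy $\rho(\eta,\theta)=v$. On the event in question, one of them lies between $\theta$ and $S/N$, and for this point
$$L(\eta)-L(\theta)=N\mathscr K(\eta,\theta)+(S-N\eta)\{C(\eta)-C(\theta)\}\ge Nv^2.$$
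For each fixed $\eta$, independence and Jensen's inequality give
$$\mathbf E_\theta e^{L(\eta)-L(\theta)}=\prod_i\mathbf E_\theta\{p(Y_i,\eta)/p(Y_i,\theta)\}^{w_i}\le1.$$
Apply Markov's inequality to each of the two points. □

2.3. *"Modeling bias."* Following [2], set
$$\Delta(W,\theta)=\sum_{i:\,w_i>0}\log\mathbf E_\theta\frac{p^2(Y_i,f(X_i))}{p^2(Y_i,\theta)}.$$
By independence, $e^{\Delta(W,\theta)}=\mathbf E_\theta Z^2$, where $Z=\prod_{i:\,w_i>0}p(Y_i,f(X_i))/p(Y_i,\theta)$. If $\xi\ge0$ depends only on the observations with $w_i>0$, the Cauchy–Schwarz inequality gives
$$\mathbf E_{f(\cdot)}\xi=\mathbf E_\theta\xi Z\le\bigl(e^{\Delta(W,\theta)}\,\mathbf E_\theta\xi^2\bigr)^{1/2}.\tag{2.1}$$

**3. Description of the procedure.** Fix a point of estimation and weighting schemes $W^{(1)},\dots,W^{(K)}$, with total weights $N_k$ and weak estimates $\widetilde\theta^{(k)}$. They are ordered as follows.

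(A3) Each $w_i^{(k)}$ is nondecreasing in $k$, and $0<u_0\le N_{k-1}/N_k\le u<1$ for $2\le k\le K$.

3.1. *Stagewise aggregation.* Let $K_{\rm ag}:[0,\infty)\to[0,1]$ equal one on $[0,b]$, for some $b>0$, and vanish on $(1,\infty)$. Given positive critical values $\mathfrak z_2,\dots,\mathfrak z_K$, define $\widehat\theta^{(1)}=\widetilde\theta^{(1)}$ and
$$\widehat\theta^{(k)}=\gamma_k\widetilde\theta^{(k)}+(1-\gamma_k)\widehat\theta^{(k-1)},$$
where
$$\gamma_k=K_{\rm ag}(\mathbf m^{(k)}/\mathfrak z_k),\qquad\mathbf m^{(k)}=N_k\mathscr K(\widetilde\theta^{(k)},\widehat\theta^{(k-1)}).$$
The SSA estimate is $\widehat\theta=\widehat\theta^{(K)}$.

3.2. *The "propagation" condition.* Fix $r>0$ and $\alpha>0$, and put $\tau_r=2r\Gamma(r)$. In [2], the critical values are chosen so that
$$\sup_{\theta\in\Theta}\mathbf E_\theta|N_k\mathscr K(\widetilde\theta^{(k)},\widehat\theta^{(k)})|^r\le\alpha\tau_r,\qquad k\le K.\tag{3.1}$$
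For $k=1$ the left side is zero.

**4. Theoretical properties of the SSA estimate.**

4.1. *The parametric case.* The first result corresponds to Theorem 5.1 of [2] and is proved in the Appendix.

THEOREM 4.1. *Assume* (A1)–(A3), *and let $r>0$ and $0<\alpha\le1$. Put*
$$a_1=\frac{8\varkappa^2}{bu_0},\qquad a_2=2a_1,\qquad a_0=a_1\log\frac{(8\varkappa^2/u_0^2)^r}{1-u^r}.$$
*Then* (3.1) *holds whenever*
$$\mathfrak z_k\ge a_0+a_1\log\alpha^{-1}+a_2r\log(N_K/N_k),\qquad2\le k\le K.\tag{4.1}$$

For $\alpha>1$, the values for $\alpha=1$ serve. Since $\log(N_K/N_k)\le(K-k)\log u_0^{-1}$, the theorem also justifies the linear choice $\mathfrak z_k=\mathfrak z_K+\iota(K-k)$ used in [2].

REMARK 4.1. The statement printed in [2] has $\log N_k$ in place of $\log(N_K/N_k)$ and does not list $\varkappa$ or $b$ among the quantities on which the constants depend. The proof there yields the form (4.1), with constants involving $\varkappa$ and $b$. Two Bernoulli examples show that the printed logarithm is a misprint and that $\varkappa$ cannot be omitted. In both, $\theta=1/2$ and $W^{(k)}$ puts unit weight on the first $N_k$ observations.

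Take $\Theta=[1/4,3/4]$ and $N_k=2^{k-1}N_1$, with $N_1$ so large that the printed values satisfy $\mathfrak z_k<N_k/32$ for all $k$. With probability bounded away from zero uniformly in $K$, we have $\widetilde\theta^{(1)}=3/4$ and $\widetilde\theta^{(k)}\le5/8$ for all $k\ge2$. To see this, prescribe $N_1$ ones followed by a long run of zeros, and apply the strong law to the remaining observations. On this event every $\gamma_k$ vanishes and the final loss is at least $N_K/32$. Thus (3.1) fails for large $K$.

Next take $\Theta=[\epsilon,1-\epsilon]$, $K=2$, $N_1=1$ and $N_2=2$. On $\{Y_1\ne Y_2\}$ we have $\mathbf m^{(2)}=2\mathscr K(1/2,\epsilon)$, which tends to infinity as $\epsilon\to0$. Hence no fixed $\mathfrak z_2$ ensures (3.1) for all $\epsilon$.

4.2. *The "oracle" results.* Put $c_u=(u^{-1/2}-1)^{-1}$ and $\overline{\mathfrak z}_k=\max_{l>k}\mathfrak z_l$, with $\overline{\mathfrak z}_K=0$. The next result is Theorem 5.4 of [2], where the maximum is taken over the larger range $l\ge k$. It requires only (3.1), and not the particular choice (4.1).

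THEOREM 4.2. *Assume* (A1)–(A3) *and* (3.1). *If $\max_{k\le k^*}\Delta(W^{(k)},\theta)\le\Delta$ for some $\theta\in\Theta$, then*
$$\mathbf E_{f(\cdot)}|N_{k^*}\mathscr K(\widetilde\theta^{(k^*)},\widehat\theta)|^{r/2}\le2^{(r-1)_+}\varkappa^r\Bigl\{\sqrt{\alpha\tau_re^\Delta}+(c_u^2\overline{\mathfrak z}_{k^*})^{r/2}\Bigr\}.$$

PROOF. Write $k=k^*$ and $\xi=N_k^{1/2}\rho(\widetilde\theta^{(k)},\widehat\theta^{(k)})$. Step $l$ moves the estimate by the distance $\gamma_l\,\rho(\widetilde\theta^{(l)},\widehat\theta^{(l-1)})$. This is at most $(\mathfrak z_l/N_l)^{1/2}$, since $\rho^2\le\mathscr K$ and $\gamma_l=0$ when $\mathbf m^{(l)}>\mathfrak z_l$. As $N_k/N_l\le u^{l-k}$,
$$N_k^{1/2}\rho(\widetilde\theta^{(k)},\widehat\theta)\le\xi+\sum_{l>k}(u^{l-k}\mathfrak z_l)^{1/2}\le\xi+c_u\overline{\mathfrak z}_k^{1/2}.\tag{4.2}$$
By (A3), $\xi$ depends only on the observations with $w_i^{(k)}>0$, and (3.1) gives $\mathbf E_\theta\xi^{2r}\le\alpha\tau_r$. Hence $\mathbf E_{f(\cdot)}\xi^r\le\sqrt{\alpha\tau_re^\Delta}$ by (2.1). Raise (4.2) to the power $r$ and take expectations, using $\mathscr K\le\varkappa^2\rho^2$ and $(x+y)^r\le2^{(r-1)_+}(x^r+y^r)$. □

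The same display yields Corollary 5.5 of [2].

COROLLARY 4.3. *Under the conditions of Theorem* 4.2 *with $r=1$ and $\alpha\le1$,*
$$N_{k^*}^{1/2}\,\mathbf E_{f(\cdot)}\mathscr K^{1/2}(\widehat\theta,\theta)\le\varkappa\Bigl(2\sqrt{\tau_1e^\Delta}+\sqrt{c_u^2\overline{\mathfrak z}_{k^*}}\Bigr).$$

PROOF. Keep the notation above and put $\zeta=N_k^{1/2}\rho(\widetilde\theta^{(k)},\theta)$. By Lemma 2.1 and (4.2),
$$N_k^{1/2}\mathscr K^{1/2}(\widehat\theta,\theta)\le\varkappa\bigl(\zeta+\xi+c_u\overline{\mathfrak z}_k^{1/2}\bigr).$$
Lemma 2.2 gives $\mathbf E_\theta\zeta^2\le2=\tau_1$, and (3.1) gives $\mathbf E_\theta\xi^2\le\tau_1$. Apply (2.1) to $\zeta$ and to $\xi$. □

REMARK 4.2. Suppose equality holds in (4.1) and $N_{k^*}\ge1$. Since $N_K\le n$, we get $\overline{\mathfrak z}_{k^*}\le a_0+a_1\log\alpha^{-1}+a_2r\log n$. This is the logarithmic price of adaptation in the oracle property.

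## APPENDIX: PROOF OF THEOREM 4.1

The idea is to enclose the weak estimates in intervals around $\theta$ which shrink until they reach a prescribed radius $v$. While the intervals shrink, each new estimate is fully accepted. Afterward, a convex combination cannot leave the last interval.

LEMMA A.1. *Let $\varepsilon_1\ge\dots\ge\varepsilon_K>0$ satisfy $4\varkappa^2N_l\varepsilon_{l-1}^2\le b\mathfrak z_l$ for $2\le l\le K$. Let $\theta\in\Theta$, $v>0$ and $k\le K$. If*
$$\rho(\widetilde\theta^{(l)},\theta)\le\max(v,\varepsilon_l)\qquad\text{for all }l\le k,$$
*then $\rho(\widetilde\theta^{(k)},\widehat\theta^{(k)})\le2v$.*

PROOF. The intervals $J_l=\{t\in\Theta:\rho(t,\theta)\le\max(v,\varepsilon_l)\}$ decrease with $l$. We show by induction on $l\le k$ that $\widehat\theta^{(l)}\in J_l$ and $\rho(\widetilde\theta^{(l)},\widehat\theta^{(l)})\le2v$. Both claims hold whenever $\widehat\theta^{(l)}=\widetilde\theta^{(l)}$, in particular for $l=1$. For $l\ge2$, the points $\widetilde\theta^{(l)}$ and $\widehat\theta^{(l-1)}$ lie in $J_{l-1}$.

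If $\varepsilon_{l-1}\ge v$, then $\mathbf m^{(l)}\le\varkappa^2N_l(2\varepsilon_{l-1})^2\le b\mathfrak z_l$, so $\widehat\theta^{(l)}=\widetilde\theta^{(l)}$. Otherwise $J_l=J_{l-1}$ has diameter at most $2v$, and it contains both points and their convex combination $\widehat\theta^{(l)}$. □

To prove the theorem, take
$$\varepsilon_l^2=\frac{2\lambda_l}{N_l},\qquad\lambda_l=\log\frac{(8\varkappa^2)^r(N_K/N_l)^{2r}}{\alpha(1-u^r)}.$$
These numbers are positive and decreasing. By (A3) and (4.1),
$$4\varkappa^2N_l\varepsilon_{l-1}^2\le ba_1\lambda_{l-1}\le b\mathfrak z_l,$$
so Lemma A.1 applies. Together with Lemma 2.2 and the inequality $\max(v^2,\varepsilon_l^2)\ge(v^2+\varepsilon_l^2)/2$, it gives, for every $\theta\in\Theta$ and $v>0$,
$$\mathbf P_\theta\{\rho(\widetilde\theta^{(k)},\widehat\theta^{(k)})>2v\}\le\sum_{l\le k}2e^{-N_l\max(v^2,\varepsilon_l^2)}\le\sum_{l\le k}2e^{-\lambda_l}e^{-N_lv^2/2}.$$
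Integrate against $d(v^{2r})$. Since $\int_0^\infty2e^{-Nv^2/2}\,d(v^{2r})=(2/N)^r\tau_r$ and $\mathscr K\le4\varkappa^2(\rho/2)^2$,
$$\mathbf E_\theta|N_k\mathscr K(\widetilde\theta^{(k)},\widehat\theta^{(k)})|^r\le\tau_r\sum_{l\le k}\Bigl(\frac{8\varkappa^2N_k}{N_l}\Bigr)^re^{-\lambda_l}\le\alpha\tau_r(1-u^r)\sum_{l\le k}\Bigl(\frac{N_l}{N_K}\Bigr)^r\le\alpha\tau_r.$$
The last step uses $N_l/N_K\le u^{K-l}$. This proves (3.1). □
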